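\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}


\title{Long paths in digraphs of prescribed girth and outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2005, Thomass\'e conjectured that every digraph of girth $g$ and minimum out-degree $s$ contains a path of length $(g-1)s$. This fails for every $g\ge 4$: there are examples whose longest paths have length about $\lceil g/2\rceil s$. From below, however, no fixed girth was known to force substantially more than $2s$.

We determine the correct asymptotics for every girth, by showing that every digraph of girth at least $g$ and minimum out-degree at least $s$ contains a path of length $(\lceil g/2\rceil-o(1))s$ as $s\to\infty$. It follows that the ratio between the length of a longest path and the minimum out-degree tends to infinity with the girth, which answers a question of Cheng and Keevash.
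\end{abstract}

\section{Introduction}
In his 2006 note on digraph splitting, Alon~\cite{alon} asked for which $n,m,s,d$ every $n$-vertex digraph of minimum out-degree at least $s$ has an $m$-vertex subdigraph of minimum out-degree at least~$d$. For $m=n/2$, Steiner~\cite{steiner} showed that the best $d$ falls short of $s/2$ by an unbounded amount, and the shortfall is now known to be $\Theta(\sqrt{s})$~\cite{chenwang,haoliuxu}. At the opposite end, $d=1$, the question is about short cycles. Here the Caccetta--H\"aggkvist conjecture~\cite{ch} predicts that a digraph of girth $g$ and minimum out-degree $s$ has more than $(g-1)s$ vertices. Chv\'atal and Szemer\'edi~\cite{cs} proved that it has at least $g(s+1)/2$.

In 2005, Thomass\'e conjectured that the predicted number of vertices can even be found on a single path (see~\cite{sullivan}). Let $L(g,s)$ be the largest integer such that every digraph of girth at least $g$ and minimum out-degree at least $s$ contains a path of length $L(g,s)$. Thomass\'e's conjecture reads $L(g,s)\ge (g-1)s$. It was disproved for even $g\ge4$ by Bai and Manoussakis~\cite{bai}, and for all $g\ge 4$ by Cheng and Keevash~\cite{ck}. The latter authors conjectured that the order of magnitude is nevertheless correct, and pointed out that even a much weaker statement was open.

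\begin{problem}[cf.~\cite{ck}]\label{problem}
How does $L(g,s)$ grow? Is $L(g,s)=\Omega(gs)$? Does $L(g,s)/s$ at least tend to infinity as $g\to\infty$?
\end{problem}

Cheng and Keevash proved that $L(g,s)\ge(2-O(1/g))s$, and found paths of length $\Omega(gs/\log s)$ in $s$-regular digraphs. Very recently, Ren, Xue and Yang~\cite{rxy} obtained $L(3,s)\ge(2-o(1))s$, and then $L(3,s)=2s$ was proved in~\cite{elementary}. To our knowledge, no fixed girth was known to force paths of length $(2+\eps)s$ for some $\eps>0$ and all $s$.

Our main result determines $L(g,s)$ asymptotically for every $g$.

\begin{theorem}\label{statement}
Let $g\ge3$ and $s\ge2$ be integers, and put $k:=\lceil g/2\rceil$. Then
$$\left(1-13\left(\frac{k^6\log s}{s}\right)^{1/7}\right)ks\le L(g,s)\le ks+2k-2.$$
In particular, $L(g,s)=(1+o(1))\lceil g/2\rceil s$ as $s\to\infty$, for every fixed $g$ and more generally whenever $g=o\big((s/\log s)^{1/6}\big)$.
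\end{theorem}

The upper bound comes from the construction in~\cite{ck}; our contribution is the lower bound. It shows that the Chv\'atal--Szemer\'edi bound holds asymptotically along a single path. It also gives a positive answer to the last question in Problem~\ref{problem}, uniformly in $s$.

\begin{corollary}\label{cor}
There is a constant $c>0$ such that $L(g,s)\ge c\,g^{1/8}s$ for all $g\ge3$ and $s\ge1$.
\end{corollary}

Theorem~\ref{statement} proves the conjecture $L(g,s)=\Omega(gs)$, with the optimal constant, only in the range stated there. The conjecture remains open when $g$ is large compared with $s$. We also do not determine the lower-order terms, and for $g\le4$ the bound of~\cite{elementary} is sharper than ours.

Our proof grows a path backwards from its last vertex, as in the work of Bollob\'as and Scott on heavy paths in weighted digraphs~\cite{bs}. Lemma~\ref{lem:weights} below is an integer-valued variant of the ball-growing argument by which Bang-Jensen, Wang and Wang~\cite{bww} bound the fractional cycle packing number. Their paper also uses a potential function to control the loss of out-degree under repeated deletions, in digraphs whose order is polynomial in $s$. We have no bound on the order, and we get around this by using the stationary distribution of the random walk to steer the path.

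\medskip

\paragraph{\textbf{Terminology}}
Digraphs are finite and non-empty, without loops or parallel arcs. Paths and cycles are directed, their \emph{length} is their number of arcs, and the \emph{girth} is the length of a shortest cycle. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of a vertex $v$, $\delta^+(D)$ for the minimum out-degree of $D$, and $D[X]$ for the subdigraph induced by $X\subseteq V(D)$. A \emph{terminal component} is a strong component that no arc leaves. For a function $f$ on the vertices and a vertex set or cycle $X$, we put $f(X):=\sum_{v\in X}f(v)$. Logarithms are natural unless a base is indicated.

\section{Proof of Theorem~\ref{statement}}
We prove a stronger statement: one can split off a path of any prescribed size $m$, at the price of only about $m/k$ in the minimum out-degree.

\begin{theorem}\label{thm:main}
Let $k,s\ge2$ and $m\ge1$ be integers, let $\eps\le\frac18$ be the reciprocal of a positive integer, and suppose that
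$$\Delta:=\left(\frac1k+8\eps\right)m+3\eps^{-6}\log s<s.$$
Then every digraph $D$ of girth at least $2k-1$ with $\delta^+(D)\ge s$ contains a path $P$ on $m$ vertices and a subdigraph $D'$ disjoint from $P$, such that $\delta^+(D')\ge s-\Delta$ and some vertex of $D'$ sends an arc to the first vertex of $P$.
\end{theorem}

The loss $\Delta$ cannot be replaced by $m/k+O(1)$. Indeed, Steiner~\cite{steiner} constructed $s$-regular tournaments on $3^j=2s+1$ vertices in which every subdigraph on at most $s$ vertices has minimum out-degree at most $(s-j)/2$. With $k=2$ and $m=s+1$, the loss in these tournaments is at least $m/2+(j-1)/2$.

\begin{proof}[Proof of Theorem~\ref{statement}, assuming Theorem~\ref{thm:main}]
Put $\eta:=(k^6\log s/s)^{1/7}$. For the lower bound we may assume that $\eta<\frac1{13}$. Let $\eps:=1/\lceil k/\eta\rceil$ and $m:=\lceil(1-13\eta)ks\rceil\le ks$. Since $k/\eta>26$, we have $\frac{26}{27}\cdot\frac{\eta}{k}\le\eps\le\frac\eta k$. Hence $8\eps m\le8\eta s$ and $3\eps^{-6}\log s\le3(\frac{27}{26})^6\eta s\le4\eta s$. As $\eta s>1$, we get
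$$\Delta\le(1-13\eta)s+\frac1k+12\eta s<s.$$
Since $g\ge2k-1$, Theorem~\ref{thm:main} applies. The path $P$, preceded by an arc from $D'$, has length $m$.

For the upper bound, take disjoint sets $U_{i,j}$ for $0\le i\le s$ and $0\le j\le k-1$, where $U_{i,0}=\{v_i\}$ and $|U_{i,j}|=s$ for $j\ge1$. Add all arcs from $U_{i,j}$ to $U_{i,j+1}$ for $j<k-1$, and all arcs from $U_{i,k-1}$ to $\{v_{i'}:i'\ne i\}$. Every out-degree equals $s$, and the girth is $2k\ge g$. Cutting a path just before each vertex $v_i$ that it contains leaves at most $s+1$ pieces of at most $k$ vertices each, and one initial piece of at most $k-1$ vertices. So its length is at most $ks+2k-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The last vertex of a longest path has all its out-neighbors on the path, and every digraph with $\delta^+\ge1$ has a cycle. Hence $L(g,s)\ge\max\{s,g-1\}$, and we may assume that $s$ is large. By Theorem~\ref{statement}, $L(g,s)\ge gs/4$ for $3\le g\le s^{1/7}$. As $L$ is non-decreasing in $g$, it follows that $L(g,s)=\Omega(s\cdot\min\{g,s^{1/7}\})$, which suffices if $g\le s^{8/7}$. Otherwise, $L(g,s)\ge g/2\ge g^{1/8}s/2$.
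\end{proof}

We prepare for the proof of Theorem~\ref{thm:main} with three lemmas, in which $k\ge2$ is an integer. The factor $k$ originates in the first one.

\begin{lemma}\label{lem:weights}
Let $G$ be a digraph, and let $p:V(G)\to\mathbb{R}_{>0}$ satisfy $p(N^+(v))\ge1$ for every vertex~$v$. If $w:V(G)\to\mathbb{Z}_{\ge0}$ satisfies $w(C)\ge2k-1$ for every cycle $C$, then $\sum_v p(v)w(v)\ge k$.
\end{lemma}

\begin{proof}
For $A\subseteq V(G)$, put $W(A):=\sum_{v\in A}p(v)w(v)$ and $\sigma(A):=\min_{v\in A}p(N^+(v)\cap A)$, where $\sigma(\emptyset):=0$. If the lemma fails, then $W(V(G))<k\sigma(V(G))$. Let $S$ be an inclusion-minimal set with $W(S)<k\sigma(S)$. Then $\sigma(S)>0$, so $G[S]$ contains a cycle, and thus a vertex of positive weight~$w$. By minimality,
\begin{equation}\label{eq:minimal}
W(S\setminus A)<k\big(\sigma(S)-\sigma(A)\big)\qquad\text{for every }A\subsetneq S.
\end{equation}
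For $A=S\setminus\{v\}$ the right-hand side is at most $kp(v)$. Hence $r(v):=k-w(v)\ge1$ for all $v\in S$.

For $z,u\in S$, let $d(z,u)$ be the minimum weight of a walk in $G[S]$ from $z$ to $u$ with at least one arc, where the weight of a walk is the sum of $w$ over its vertices after the first. Put $d(z,u):=\infty$ if there is no such walk. Fix $z\in S$, and for an integer $0\le t<r(z)$ let
$$A_t:=\{u\in S: d(z,u)\le t\},\qquad B_t:=\{u\in S: d(z,u)-w(u)\le t<d(z,u)\}.$$
Every out-neighbor in $S$ of a vertex of $A_t\cup\{z\}$ lies in $A_t\cup B_t$. This gives $\sigma(A_t)\ge\sigma(S)-p(B_t)$, whether or not $A_t$ is empty. Moreover $z\notin A_t$, because $d(z,z)\ge2k-1$. So~\eqref{eq:minimal} yields $W(S\setminus A_t)<kp(B_t)$. Let $n(z,u)$ be the number of integers $0\le t<r(z)$ with $u\in B_t$. Summing over $t$, we obtain
\begin{equation}\label{eq:psi}
\sum_{u\in S}p(u)\Psi(z,u)>0,\qquad\text{where}\quad\Psi(z,u):=k\,n(z,u)-w(u)\min\{d(z,u),r(z)\}.
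\end{equation}

Since $n(z,u)$ is at most each of $w(u)$, $d(z,u)$ and $r(z)$, we always have
$$\Psi(z,u)\le(k-w(u))\,n(z,u)\le r(u)w(u).$$
Call the pair $(z,u)$ \emph{far} if $d(z,u)-w(u)\ge r(z)$. For a far pair, $n(z,u)=0$ and $\Psi(z,u)=-w(u)r(z)$. For any $z,u\in S$, equal or not, one of $(z,u)$ and $(u,z)$ is far. Otherwise, by integrality,
$$d(z,u)+d(u,z)\le\big(k-1-w(z)+w(u)\big)+\big(k-1-w(u)+w(z)\big)=2k-2,$$
which would give a cycle of weight at most $2k-2$. If, say, $(u,z)$ is far, then
$$w(z)\Psi(z,u)+w(u)\Psi(u,z)\le w(z)r(u)w(u)-w(u)w(z)r(u)=0.$$
Consequently, $\sum_{z,u\in S}p(z)p(u)w(z)\Psi(z,u)\le0$. But multiplying~\eqref{eq:psi} by $p(z)w(z)$ and summing over $z$ shows that this sum is positive, a contradiction.
\end{proof}

The next lemma makes no assumption on out-degrees. It relies on the existence of symmetric equilibria in symmetric games, due to Nash~\cite{nash}: for every real square matrix $M$ there is a probability vector $p$ such that $(Mp)_v=\max_u(Mp)_u$ whenever $p_v>0$.

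\begin{lemma}\label{lem:cycle}
Let $G$ be a digraph of girth at least $2k-1$ in which every vertex has an in-neighbor. Let $\mu:V(G)\to\mathbb{R}_{\ge0}$ satisfy $\mu(V(G))\le1$, and put $c(x):=\mu(N^-(x))$. Then $G$ has a cycle $C$ with $c(C)\le|C|/k$, where $|C|$ is the length of $C$.
\end{lemma}

\begin{proof}
Apply Nash's theorem to the adjacency matrix of $G$, and let $S$ be the support of the resulting vector $p$. The maximum of $p(N^+(u))$ over all $u$ is positive, since the vertices of $S$ have in-neighbors. After rescaling $p$, we thus have $p(N^+(u))\le1$ for every vertex $u$, with equality for $u\in S$.

Suppose that the lemma fails. Then there is a real number $0<k'<k$ with $k'c(C)\ge|C|$ for every cycle $C$. Give each arc $(u,v)$ the cost $k'c(v)-1$. No cycle has negative cost, so the minimum cost $\phi(u)$ of a walk starting at $u$ is finite, and
$$\phi(u)+1\le\phi(v)+k'c(v)\qquad\text{for every arc }(u,v).$$
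Choose $\xi\in[0,1)$ uniformly at random, and define
$$w(v):=\lfloor\phi(v)+k'c(v)+\xi\rfloor-\lfloor\phi(v)+\xi\rfloor.$$
This is a non-negative integer with expectation $k'c(v)$. For every arc $(u,v)$ we have $w(v)\ge1+\lfloor\phi(u)+\xi\rfloor-\lfloor\phi(v)+\xi\rfloor$, so $w(C)\ge|C|\ge2k-1$ for every cycle $C$. Hence Lemma~\ref{lem:weights} applies to $G[S]$ for every $\xi$. Taking expectations gives
$$k\le k'\sum_v p(v)c(v)=k'\sum_u\mu(u)\,p(N^+(u))\le k',$$
a contradiction.
\end{proof}

We now turn Lemma~\ref{lem:cycle} into a rule for walking backwards at an average cost of about $1/k$ per step. The rule still works when some in-neighbors are unavailable. It is obtained by the value iteration familiar from mean-payoff games.

\begin{lemma}\label{lem:rule}
Let $G$, $\mu$ and $c$ be as in Lemma~\ref{lem:cycle}, and let $\eps$ be the reciprocal of a positive integer. There is a function $h:V(G)\to[0,1/\eps]$ such that for every vertex $x$ and every non-empty set $Y\subseteq N^-(x)$ with $\mu(N^-(x)\setminus Y)\le\eps$, we have
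$$c(x)+\min_{u\in Y}h(u)\le h(x)+\frac1k+3\eps.$$
\end{lemma}

\begin{proof}
Put $\gamma:=\frac1k+3\eps$, and call the sets $Y$ in the statement \emph{admissible} for $x$. The set $N^-(x)$ itself is admissible. Define $h_0:=0$ and
$$h_{i+1}(x):=\max\Big\{0,\ c(x)-\gamma+\max_{Y}\min_{u\in Y}h_i(u)\Big\},$$
where $Y$ ranges over the admissible sets for $x$. The right-hand side is monotone and continuous in $h_i$, so $h_0\le h_1\le\cdots$. It suffices to show that all values stay below $1/\eps$, since then $h:=\lim_i h_i$ is as required.

Suppose that $f:=h_i$ takes a value of at least $1/\eps$. Choose an integer $1\le t\le1/\eps$ such that $\mu(\{u:t-1\le f(u)<t\})\le\eps$, and let $S:=\{x:f(x)\ge t\}\ne\emptyset$. For $x\in S$ we have $0<f(x)\le h_{i+1}(x)$. So there is an admissible set $Y_x$ with
\begin{equation}\label{eq:step}
f(u)\ge f(x)-c(x)+\gamma\qquad\text{for all }u\in Y_x.
\end{equation}
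Since $c(x)\le1$, all $u\in Y_x$ satisfy $f(u)\ge t-1$. Therefore $\mu(Y_x\cap S)\ge c(x)-2\eps$. Moreover, $Y_x\cap S\ne\emptyset$. This is clear if $c(x)>2\eps$, and otherwise~\eqref{eq:step} gives $Y_x\subseteq S$.

Apply Lemma~\ref{lem:cycle} to the subdigraph of $G$ with vertex set $S$ in which the in-neighborhood of each $x$ is $Y_x\cap S$. We obtain a cycle $C$ of this subdigraph with $\sum_{x\in C}\mu(Y_x\cap S)\le|C|/k$, and hence $c(C)\le(\frac1k+2\eps)|C|$. On the other hand, summing~\eqref{eq:step} over the arcs of $C$ gives $c(C)\ge\gamma|C|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By deleting arcs and passing to a terminal component, we may assume that $D$ is strongly connected and that every out-degree equals $s$. Put
$$T:=\eps^{-2},\qquad H:=2\eps^{-3},\qquad\theta:=\eps^3.$$

\medskip

\paragraph{\textbf{Growing the path.}}
Let $R_0:=V(D)$, and pick any $x_1\in R_0$. At \emph{time} $i\ge1$ we are given a set $R_{i-1}$ such that $D[R_{i-1}]$ is strongly connected, and a vertex $x_i\in R_{i-1}$. Provided that $|R_{i-1}|\ge2$, let $R_i$ be the vertex set of a terminal component of $D[R_{i-1}\setminus\{x_i\}]$, and put
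$$N_i:=N^-(x_i)\cap R_i.$$
Some arc of $D[R_{i-1}]$ leaves $R_i$, and every such arc ends in $x_i$. Hence $N_i\ne\emptyset$. We choose $x_{i+1}\in N_i$ by a rule given below. Then $x_{i+1},x_i,\ldots,x_1$ is a path.

Say that the vertices of $N_i$ are \emph{hit} at time $i$. The out-degree of a vertex $u\in R_i$ in $D[R_i]$ is exactly $s$ minus the number of times at which $u$ has been hit so far. We will show that for every time $t\le m$ that the process completes,
\begin{equation}\label{eq:goal}
\text{every vertex of $R_t$ is hit at most $\Del\relax$ times up to time $t$.}
\end{equation}
This implies $\delta^+(D[R_t])\ge s-\Delta>0$, so $|R_t|\ge2$ and the process can continue. In particular, it completes time $m$, and then $P:=x_m,\ldots,x_1$ and $D':=D[R_m]$ are as required.

\medskip

\paragraph{\textbf{Levels.}}
Let $\pi$ be the stationary distribution of the simple random walk on $D$. It is positive, and $s\,\pi(x)=\pi(N^-(x))$ for every vertex $x$. Define the \emph{level} of $v$ as $\lambda(v):=\log_s\pi(v)$. The identity for $\pi$ has two consequences.
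\begin{itemize}
\item[(a)] If $(u,x)$ is an arc, then $\lambda(u)\le\lambda(x)+1$. In particular, $\lambda(x_{i+1})\le\lambda(x_i)+1$.
\item[(b)] Every vertex $x$ has at most $s^{H+1}$ in-neighbors of level at least $\lambda(x)-H$.
\end{itemize}
Call a time $i$ a \emph{jump} if $N_i$ contains a vertex of level less than $\lambda(x_i)-H$. If $i$ is not a jump, then $|N_i|\le s^{H+1}$ by~(b).

\medskip

\paragraph{\textbf{The rule.}}
We divide time into consecutive \emph{phases}. A phase ends with its first jump, in which case it is \emph{interrupted}, or after $T$ times none of which is a jump, in which case it is \emph{complete}.

Suppose that a phase starts at time $i$. Let $a(u)$ be the number of times at which $u$ was hit during earlier complete phases, and put
$$A:=\{u\in R_{i-1}:a(u)>0\},\qquad\Phi:=\sum_{u\in A}e^{\theta a(u)}.$$
Define $\mu(u):=e^{\theta a(u)}/\Phi$ for $u\in A$, and $\mu(u):=0$ otherwise. Let $c$ and $h$ be given by Lemma~\ref{lem:rule} for $D$, $\mu$ and $\eps$. At each time $j$ of the phase, we choose $x_{j+1}\in N_j$ so as to minimize $\lambda$ if $j$ is a jump, and so as to minimize $h$ otherwise.

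Now fix $t\le m$ and $u\in R_t$. To prove~\eqref{eq:goal}, we count the hits of $u$ in the two kinds of phases separately.

\medskip

\paragraph{\textbf{Hits in interrupted phases.}}
Suppose that $u$ is hit during a phase that ends with a jump at time $e$. We claim that
\begin{equation}\label{eq:landing}
\lambda(x_{e+1})\le\lambda(u)+T.
\end{equation}
If $u$ is hit at time $e$, then $\lambda(x_{e+1})\le\lambda(u)$ by the rule. Otherwise $u$ is hit at an earlier time $j$ of the phase, which is not a jump, so $\lambda(x_j)\le\lambda(u)+H$. By~(a), we get $\lambda(x_e)\le\lambda(u)+H+T$. Since $\lambda(x_{e+1})<\lambda(x_e)-H$, this proves~\eqref{eq:landing}.

Next, suppose that $u$ is hit during three interrupted phases, which end at times $e_1<e_2<e_3$. Let $j$ be a time in the third one at which $u$ is hit. From $x_{e_1+1}$ to $x_j$, the level rises by at most $1$ in each step, and it falls by more than $H$ at time $e_2$. By~(a) and~\eqref{eq:landing},
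$$\lambda(u)-1\le\lambda(x_j)\le\lambda(u)+T+(j-e_1-1)-H.$$
Thus $e_3-e_1\ge j-e_1\ge H-T\ge\eps^{-3}$. It follows that $u$ is hit during at most $2(\eps^3m+1)$ of the interrupted phases that end by time $t$. Each of them contributes at most $T$ hits, so together they contribute at most
\begin{equation}\label{eq:interrupted}
2\eps m+2\eps^{-2}.
\end{equation}

\medskip

\paragraph{\textbf{Hits in complete phases.}}
An interrupted phase does not increase $\Phi$. Consider a complete phase, consisting of the times $i,\ldots,i+T-1$, and let $A,\Phi,\mu,c,h$ be as defined at its start. Let $R:=R_{i+T-1}$, and let $b(v)\le T$ be the number of hits of $v$ during the phase. The vertices of $A$ contribute
$$\Phi\sum_{v\in R}\mu(v)e^{\theta b(v)}$$
to the next value $\Phi'$ of the potential. Note that $\theta b(v)\le\theta T=\eps$. If $\mu(V(D)\setminus R)>\eps$, then this contribution is at most $(1-\eps)e^{\eps}\Phi\le\Phi$.

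Suppose instead that $\mu(V(D)\setminus R)\le\eps$. Then $\mu(N^-(x_j)\setminus N_j)\le\eps$ at every time $j$ of the phase. Lemma~\ref{lem:rule} and the choice of $x_{j+1}$ give
$$c(x_j)\le h(x_j)-h(x_{j+1})+\frac1k+3\eps.$$
Summing over the phase, and using $0\le h\le1/\eps=\eps T$, we obtain
$$\sum_v\mu(v)b(v)\le\sum_{j=i}^{i+T-1}c(x_j)\le\left(\frac1k+4\eps\right)T.$$
We have $e^y\le1+(1+\eps)y$ for $0\le y\le\eps$, and $(1+\eps)(\frac1k+4\eps)\le\frac1k+5\eps$. So the contribution of $A$ is at most $\beta\Phi$, where
$$\beta:=\exp\left(\theta\left(\frac1k+5\eps\right)T\right)\ge1.$$

Every other vertex that contributes to $\Phi'$ is hit during this phase, and contributes at most $e^\eps\le2$. Since the phase has no jump, there are at most $Ts^{H+1}$ such vertices. In both cases, therefore,
$$\Phi'\le\beta\Phi+2Ts^{H+1}.$$
Initially $\Phi=0$. If $q$ complete phases have ended by time $t$, then $qT\le m$, and the potential after the last of them is at most $2qTs^{H+1}\beta^q$. If $u$ was hit in any of these phases, then it is counted in this potential. Hence its number of hits in these phases is at most
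\begin{equation}\label{eq:complete}
\left(\frac1k+5\eps\right)m+\eps^{-3}\log\big(2ms^{H+1}\big).
\end{equation}

\medskip

\paragraph{\textbf{Adding up.}}
A phase that is still running at time $t$ contributes at most $T=\eps^{-2}$ further hits. Add this to~\eqref{eq:interrupted} and~\eqref{eq:complete}, and use $\log(2m)\le\eps^4m+\log(2\eps^{-4})$. The number of hits of $u$ up to time $t$ is then at most
$$\left(\frac1k+8\eps\right)m+2\eps^{-6}\log s+\Big(\eps^{-3}\log s+\eps^{-3}\log(2\eps^{-4})+3\eps^{-2}\Big).$$
As $\eps\le\frac18$ and $s\ge2$, the last bracket is at most $\eps^{-6}\log s$. So the total is at most $\Delta$, which establishes~\eqref{eq:goal} and with it the theorem.
\end{proof}

\end{document}
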